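\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bom}{\overline{\Omega}}

\begin{document}

\title[Singular Abreu equations via a two-point maximum principle]
{Singular Abreu equations via a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's solvability theorem for singular Abreu equations
with a small right-hand side. A two-point maximum principle replaces both the
regularity theory of the linearized Monge-Amp\`ere equation and the
$W^{2,1+\e}$ estimates. No sign condition on the right-hand side is needed.
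\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

In this paper, we give a simpler proof of the main theorem of Le \cite{Le21}.
It concerns uniformly convex solutions $u$ of the second boundary value problem
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}w_{ij}&=\gamma F(\cdot,u,Du,D^2u)\quad&&\text{in }\Omega,\\
w&=(\det D^2u)^{-1}&&\text{in }\Omega,\\
u&=\varphi&&\text{on }\p\Omega,\\
w&=\psi&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
We write $U=(U^{ij})=(\det D^2u)(D^2u)^{-1}$, sum over repeated indices $i,j$,
and abbreviate $F(\cdot,u,Du,D^2u)$ to $F[u]$. The fourth order operator in
\eqref{Abreu} comes from Abreu's work \cite{Ab} on toric K\"ahler metrics.
Right-hand sides containing $D^2u$ appear when variational problems with a
convexity constraint are approximated by penalization \cite{Le20}.

The central difficulty in \eqref{Abreu} is to prove a global H\"older estimate
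for $w$ before $U$ is known to be uniformly elliptic. The existence proof in
\cite{Le21} has four ingredients:
\begin{enumerate}
\item[(i)] an auxiliary fourth order problem, in which $\gamma F$ is truncated
at $-(\Delta u)^{\frac1{n-1}}(\det D^2u)^{\frac{n-2}{n-1}}$;
\item[(ii)] global $W^{2,1+\e}$ estimates for the Monge-Amp\`ere equation
\cite{DPFS,Sch,S2};
\item[(iii)] global H\"older estimates for the linearized Monge-Amp\`ere
equation \cite{LN}, which rest on the Caffarelli-Guti\'errez Harnack inequality
\cite{CG} and on Savin's localization theorem \cite{S1};
\item[(iv)] the global Schauder estimate for the Monge-Amp\`ere equation
\cite{TW,S1}.
\end{enumerate}
Later, Kim, Le, Wang and Zhou \cite{KLWZ} removed the smallness condition for
structured right-hand sides such as $-\operatorname{div}(|Du|^{p-2}Du)$, and Gu
and Le \cite{GL} gave another approach to such equations. These works do not
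treat a general $F$, and they also use the linearized Monge-Amp\`ere theory. So
does the treatment of the unperturbed case $\gamma=0$ in \cite{Le13}.

Here we dispense with (i), (ii) and (iii). Besides (iv), we use only the
maximum principle, linear Schauder theory and the Schauder fixed point theorem.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded, smooth, uniformly convex
domain, and let $\beta\in(0,1)$. Suppose that $\varphi\in C^{4,\beta}(\bom)$,
that $\psi\in C^{2,\beta}(\bom)$ is positive on $\p\Omega$, and that
$F:\bom\times\R\times\R^n\times\R^{n\times n}\to\R$ is of class $C^\beta$ on
compact sets. Then there is $\gamma_0=\gamma_0(\beta,\varphi,\psi,n,F,\Omega)>0$
such that \eqref{Abreu} has a uniformly convex solution
$u\in C^{4,\beta}(\bom)$ whenever $|\gamma|\leq\gamma_0$. It is the only such
solution if $\gamma\geq0$ and
\begin{equation}\label{mono}
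\int_\Omega(F[u]-F[v])(u-v)\,dx\geq0
\quad\text{for all }u,v\in C^2(\bom)\text{ with }u=v\text{ on }\p\Omega.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Le21}, which assumes in addition that
$\gamma>0$, that $F$ is smooth, and that $F[u]\leq0$ for convex $u$.
\end{rem}

The theorem follows quickly from the next estimate, which we prove from scratch.

\begin{prop}\label{holder}
Let $\Omega$ be as above and let $\varphi,\psi\in C^2(\bom)$. Let
$u\in C^4(\bom)$ be uniformly convex and put $w=(\det D^2u)^{-1}$. Suppose that
\[
0<\lambda\leq w\leq\Lambda,\quad |U^{ij}w_{ij}|\leq1\quad\text{in }\Omega,
\qquad u=\varphi,\quad w=\psi\quad\text{on }\p\Omega.
\]
Then
\[
|w(x)-w(y)|\leq K|x-y|^{1/4}\quad\text{for all }x,y\in\bom,
\]
where $K$ depends only on $n,\Omega,\lambda,\Lambda$ and upper bounds for
$\|\varphi\|_{C^2(\bom)}$ and $\|\psi\|_{C^2(\bom)}$.
\end{prop}

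The idea is to compare $w(x)-w(y)$ with a concave function of the affine
invariant quantity
\begin{equation}\label{delta}
\delta(x,y)=(Du(x)-Du(y))\cdot(x-y).
\end{equation}
Second derivatives of $\delta$ contain third derivatives of $u$. After taking
traces, these appear only through $D\log\det D^2u=-Dw/w$, and $Dw$ is known at
a maximum point. The argument thus uses the relation between $w$ and $u$. It
does not recover the estimates of \cite{CG,Le13,LN} for arbitrary solutions of
the linearized equation.

Doubling the variables and reflecting one direction is the method of Ishii and
Lions \cite{IL}, an analytic counterpart of coupling by reflection \cite{LR}.
Hung, Liu and Trudinger \cite{HLT} recently used multi-point maximum
principles, with reflected variations and logarithmic profiles, to prove
interior Hessian estimates for second order equations. The function $\delta$ is
the squared extrinsic distance on the graph of $Du$ in the geometry of
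\cite{KMW}. Rakshit and Wu \cite{RW} combine it with Moser iteration to obtain
a Harnack inequality without \cite{CG}, with constants that depend on
derivatives of $\det D^2u$. Donaldson \cite{D} avoided the Harnack inequality
of \cite{CG} in a special case of his interior estimates for Abreu's equation.
For $\varphi\in C^3(\bom)$, a global H\"older estimate for $w$ is already given
by \cite[Theorem 1.4]{Le13}. What appears to be new is the direct proof, namely
Step 3 below. The boundary barriers, the volume bound behind Step 2, the fixed
point map and the uniqueness argument are adapted from Trudinger and Wang
\cite{TW}; for uniqueness see also \cite[Lemma 4.5]{Le20}.

In Section \ref{proofs} we prove Proposition \ref{holder} and then Theorem
\ref{main}.

\section{Proofs of the main results}\label{proofs}

Since $\Omega$ is smooth and uniformly convex, we can fix
$\rho\in C^\infty(\bom)$ with $\rho=0$ on $\p\Omega$ and $D^2\rho\geq I_n$.
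In particular, $\rho<0$ in $\Omega$. If $u$ is convex and
$\det D^2u\geq\Lambda^{-1}$, then
\begin{equation}\label{barrier}
U^{ij}\rho_{ij}\geq\trace U\geq n(\det U)^{1/n}\geq
\theta:=n\Lambda^{-\frac{n-1}{n}}.
\end{equation}
In the first proof, a constant is called \emph{universal} if it has the
dependence allowed for $K$. The letter $C$ stands for various universal
constants.

\begin{proof}[Proof of Proposition \ref{holder}]
\emph{Step 1: Barriers.}
We have $|U^{ij}w_{ij}|\leq1$ and $0<U^{ij}u_{ij}=n/w\leq n/\lambda$. By
\eqref{barrier}, both $|U^{ij}(w-\psi)_{ij}|$ and $|U^{ij}(u-\varphi)_{ij}|$
are at most $CU^{ij}\rho_{ij}$. The maximum principle gives
\begin{equation}\label{lip}
|w-\psi|+|u-\varphi|\leq C|\rho|\quad\text{in }\bom.
\end{equation}
Hence $|Du|\leq C$ on $\p\Omega$, and then in $\bom$ by convexity. Therefore
\begin{equation}\label{upper}
0<\delta(x,y)\leq C|x-y|\quad\text{for }x\neq y.
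\end{equation}

\smallskip
\emph{Step 2: One point on the boundary.} We claim that
\begin{equation}\label{bdry}
|w(x)-w(y)|\leq C\delta(x,y)^{1/4}\quad\text{for }x\in\bom,\ y\in\p\Omega.
\end{equation}
Choose coordinates in which $y=0$ and $e_n$ is the inner normal there. Let
$v(\xi)=u(\xi)-u(0)-Du(0)\cdot\xi$. For $\xi\in\bom$ we have
\begin{equation}\label{cap}
|\rho(\xi)|+|\xi|^2\leq C\xi_n\qquad\text{and}\qquad 0\leq v(\xi)\leq C\xi_n.
\end{equation}
The first bound follows from $0\geq\rho(\xi)\geq-|D\rho(0)|\xi_n+|\xi|^2/2$.
The second follows from the first, \eqref{lip} and Taylor's formula for
$\varphi$, because $D(u-\varphi)(0)$ is a bounded multiple of $e_n$.

Let $x\neq0$ and $h=\delta(x,0)=Dv(x)\cdot x$. By convexity, $v\leq h$ on the
segment $[0,x]$. Since $h\leq C$, an interior tangent ball at $0$ contains the
disc $\{(\e\sqrt h\,q',\e h):q'\in\R^{n-1},\ |q'|\leq1\}$ for a universal
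$\e>0$. On this disc, $v\leq Ch$ by \eqref{cap}. The affine map
\[
\Gamma(q)=\frac12\cdot\frac{1+q_n}{2}\,x+\frac12\,(\e\sqrt h\,q',\e h),
\qquad q=(q',q_n),\quad |q|\leq1,
\]
averages a point of the segment and a point of the disc. Thus
$0\leq v\circ\Gamma\leq C_0h$ with $C_0$ universal, and
$v(\Gamma(q))-2C_0h|q|^2$ has its maximum in $\{|q|<1\}$. At that point,
$0\leq D^2(v\circ\Gamma)\leq4C_0hI_n$. Taking determinants, we get
\[
\Lambda^{-1}(\det D\Gamma)^2\leq(4C_0h)^n,\qquad\text{where }
\det D\Gamma=\Big(\frac{\e\sqrt h}{2}\Big)^{n-1}\frac{x_n}{4}.
\]
So $x_n^2\leq Ch$, and $|x|^4\leq Ch$ by \eqref{cap}. Since
$|w(x)-w(0)|\leq C|x|$ by \eqref{lip}, this proves \eqref{bdry}.

\smallskip
\emph{Step 3: The two-point maximum principle.}
For $N>0$, let $\omega(r)=\lambda\log(1+Nr^{1/4})$. Then
\begin{equation}\label{ode}
\omega'=\frac{\lambda N}{4}\,r^{-3/4}e^{-\omega/\lambda}>0,\qquad
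\omega''+\frac{(\omega')^2}{\lambda}=-\frac{3\omega'}{4r}\qquad(r>0).
\end{equation}
By \eqref{upper} and $\omega(r)\leq\lambda Nr^{1/4}$, it suffices to show that,
for a large universal $N$,
\[
Z(x,y):=w(x)-w(y)-\omega(\delta(x,y))\leq0\quad\text{on }\bom\times\bom.
\]
This holds when $x$ or $y$ lies on $\p\Omega$ and $N$ is large, since then
\eqref{bdry} and $|w(x)-w(y)|\leq\Lambda$ give
$e^{(w(x)-w(y))/\lambda}\leq1+C\delta(x,y)^{1/4}$.

Suppose that $Z$ has a positive maximum at $(x,y)$. Then $x$ and $y$ are
distinct points of $\Omega$. From now on $\delta=\delta(x,y)$, and
$\omega,\omega',\omega''$ are evaluated at $\delta$. As $Z(x,y)>0$, we have
$\omega<\Lambda$. Hence \eqref{upper} and \eqref{ode} give
\begin{equation}\label{slope}
\omega'\geq N/C.
\end{equation}
Set
\[
z=x-y,\quad p=Du(x)-Du(y),\quad A=D^2u(x),\quad B=D^2u(y),
\]
\[
a=\sqrt{Az\cdot z},\qquad b=\sqrt{Bz\cdot z}.
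\]
For $\xi,\eta\in\R^n$, the first two derivatives of
$s\mapsto\delta(x+s\xi,y+s\eta)$ at $s=0$ are
\begin{align*}
\dot\delta(\xi,\eta)&=(p+Az)\cdot\xi-(p+Bz)\cdot\eta,\\
\ddot\delta(\xi,\eta)&=2(A\xi-B\eta)\cdot(\xi-\eta)
+D^3u(x)[\xi,\xi,z]-D^3u(y)[\eta,\eta,z].
\end{align*}
The first and second order conditions at the maximum therefore give
\begin{gather}
z\cdot Dw(x)=\omega'\cdot(\delta+a^2),\qquad
z\cdot Dw(y)=\omega'\cdot(\delta+b^2),\label{first}\\
D^2w(x)\xi\cdot\xi-D^2w(y)\eta\cdot\eta\leq
\omega'\,\ddot\delta(\xi,\eta)+\omega''\,\dot\delta(\xi,\eta)^2.\label{second}
\end{gather}

We will sum \eqref{second} over pairs $(\xi_k,\eta_k)$, where $(\xi_k)$ is an
$A$-orthonormal basis and $(\eta_k)$ is a $B$-orthonormal basis. The first pair
moves the two points apart: $\xi_1=z/a$ and $\eta_1=-z/b$. For this pair,
\[
\kappa:=(A\xi_1-B\eta_1)\cdot(\xi_1-\eta_1)=\frac{(a+b)^2}{ab}\geq4,
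\qquad
Q:=\dot\delta(\xi_1,\eta_1)=(a+b)\Big(1+\frac{\delta}{ab}\Big).
\]
The arithmetic-geometric mean inequality and the bound $Q\geq b+\delta/b$ give
\begin{equation}\label{Q}
Q^2\geq4\kappa\delta\qquad\text{and}\qquad Q^2\geq\delta+b^2.
\end{equation}
To choose the other pairs, let $P:(Az)^\perp\to(Bz)^\perp$ be the projection
along $z$. It is an isomorphism, since neither hyperplane contains $z$. By the
spectral theorem, there are an $A$-orthonormal basis $\xi_2,\dots,\xi_n$ of
$(Az)^\perp$ and numbers $\sigma_k>0$ such that the vectors
$\eta_k=\sigma_kP\xi_k$ are $B$-orthonormal. Since $\eta_k-\sigma_k\xi_k$ is a
multiple of $z$, we have $A\xi_k\cdot\eta_k=\sigma_k$ and
$B\eta_k\cdot\xi_k=\sigma_k^{-1}$. Thus
\[
(A\xi_k-B\eta_k)\cdot(\xi_k-\eta_k)=2-\sigma_k-\sigma_k^{-1}\leq0
\qquad(2\leq k\leq n).
\]
Differentiating $\log\det D^2u=-\log w$ in the direction $z$ yields
$\sum_kD^3u(x)[\xi_k,\xi_k,z]=-z\cdot Dw(x)/w(x)$, and likewise at $y$. So, by
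\eqref{first} and \eqref{Q},
\[
\sum_{k=1}^n\ddot\delta(\xi_k,\eta_k)
\leq2\kappa-\frac{z\cdot Dw(x)}{w(x)}+\frac{z\cdot Dw(y)}{w(y)}
\leq2\kappa+\frac{\omega'}{\lambda}Q^2.
\]
The left-hand sides of \eqref{second} add up to
$(wU^{ij}w_{ij})(x)-(wU^{ij}w_{ij})(y)\geq-2\Lambda$. Using $\omega''<0$,
\eqref{ode} and \eqref{Q}, we conclude that
\[
-2\Lambda\leq2\kappa\omega'+\Big(\frac{(\omega')^2}{\lambda}+\omega''\Big)Q^2
=\Big(2\kappa-\frac{3Q^2}{4\delta}\Big)\omega'
\leq-\kappa\omega'\leq-4\omega'.
\]
For a large universal $N$, this contradicts \eqref{slope}.
\end{proof}

We now state ingredient (iv), the theorem of Trudinger and Wang
\cite[Theorem 1.1]{TW}. Let $\Omega$ be as above, $\alpha\in(0,1)$,
$\varphi\in C^3(\bom)$, and $f\in C^\alpha(\bom)$ with $\inf f>0$. Then the
unique convex Aleksandrov solution of
\[
\det D^2u=f\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\p\Omega
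\]
belongs to $C^{2,\alpha}(\bom)$, and
\begin{equation}\label{MA}
\|u\|_{C^{2,\alpha}(\bom)}\leq
C\big(n,\alpha,\Omega,\varphi,\inf f,\|f\|_{C^\alpha(\bom)}\big).
\end{equation}
If moreover $f\in C^{2,\alpha}(\bom)$ and $\varphi\in C^{4,\alpha}(\bom)$, then
$u\in C^{4,\alpha}(\bom)$, by the usual argument with difference quotients and
linear Schauder estimates.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $m=\min_{\p\Omega}\psi$, $M=\max_{\p\Omega}\psi$,
$\lambda=m/2$ and $\Lambda=2M$. Take $K$ from Proposition \ref{holder}, valid
for all the boundary data $(\varphi,\,t\psi+(1-t)m)$ with $0\leq t\leq1$. The
set
\[
\mathcal K=\big\{w\in C^{1/4}(\bom):\ \lambda\leq w\leq\Lambda,\quad
[w]_{C^{1/4}(\bom)}\leq K+1\big\}
\]
is closed, bounded and convex. The constant function $m$ is an interior point.

Given $w\in\mathcal K$, let $u$ be the convex solution of $\det D^2u=1/w$ with
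$u=\varphi$ on $\p\Omega$. Put $\alpha=\beta/4$. By \eqref{MA},
\[
\|u\|_{C^{2,1/4}(\bom)}\leq C_1,\qquad D^2u\geq C_1^{-1}I_n,\qquad
\|F[u]\|_{C^\alpha(\bom)}\leq C_1,
\]
where $C_1$ is independent of $w$ and $\gamma$. With $\theta$ as in
\eqref{barrier}, fix $\gamma_0>0$ such that
\begin{equation}\label{small}
C_1\gamma_0\leq1\qquad\text{and}\qquad
C_1\gamma_0\,\theta^{-1}\max_{\bom}|\rho|<m/2,
\end{equation}
and let $|\gamma|\leq\gamma_0$. Define $Tw$ by the linear problem
\[
U^{ij}(Tw)_{ij}=\gamma F[u]\quad\text{in }\Omega,\qquad
Tw=\psi\quad\text{on }\p\Omega.
\]
By linear Schauder theory \cite[Chapter 6]{GT}, $T(\mathcal K)$ is bounded in
$C^{2,\alpha}(\bom)$, hence precompact in $C^{1/4}(\bom)$. The map $T$ is
continuous, because the pairs $(u,Tw)$ range in a precompact subset of
$C^2(\bom)\times C^2(\bom)$ and both Dirichlet problems have unique solutions.

Let $R$ be the radial retraction of $C^{1/4}(\bom)$ onto $\mathcal K$ with
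center $m$. By the Schauder fixed point theorem \cite[Corollary 11.2]{GT},
$R\circ T$ has a fixed point $w\in\mathcal K$. Thus
\[
w=t\,Tw+(1-t)m\quad\text{for some }t\in(0,1],
\]
and $t=1$ unless $w\in\p\mathcal K$. In particular $w\in C^{2,\alpha}(\bom)$,
so $u\in C^{4,\alpha}(\bom)$, and
\[
|U^{ij}w_{ij}|=|t\gamma F[u]|\leq C_1\gamma_0\quad\text{in }\Omega,\qquad
w=t\psi+(1-t)m\in[m,M]\quad\text{on }\p\Omega.
\]
The maximum principle, \eqref{barrier} and \eqref{small} give
\[
\lambda<m-C_1\gamma_0\theta^{-1}|\rho|\leq w\leq
M+C_1\gamma_0\theta^{-1}|\rho|<\Lambda\quad\text{in }\bom,
\]
and Proposition \ref{holder} gives $[w]_{C^{1/4}(\bom)}\leq K$. Hence
$w\notin\p\mathcal K$. Therefore $t=1$, and $u$ solves \eqref{Abreu}. Since
$u\in C^4(\bom)$, both $U$ and $F[u]$ are in $C^\beta(\bom)$. It follows that
$w\in C^{2,\beta}(\bom)$, and then $u\in C^{4,\beta}(\bom)$.

\smallskip
\emph{Uniqueness.} Assume $\gamma\geq0$ and \eqref{mono}. Let
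$u,v\in C^4(\bom)$ be uniformly convex solutions, with cofactor matrices $U,V$.
Let $\zeta=u-v$ and let $\nu$ be the outer unit normal. The matrix $U$ is
divergence free and $\zeta=0$ on $\p\Omega$, so two integrations by parts give
\[
\gamma\int_\Omega F[u]\zeta\,dx
=\int_\Omega\trace\big((D^2u)^{-1}D^2\zeta\big)\,dx
-\int_{\p\Omega}\psi\,U^{\nu\nu}\zeta_\nu\,dS,
\]
where $U^{\nu\nu}=U^{ij}\nu_i\nu_j$. Subtract the corresponding identity for
$v$, with the same $\zeta$. If $\mu_1,\dots,\mu_n>0$ are the eigenvalues of
$(D^2u)^{-1}D^2v$, then \eqref{mono} yields
\begin{equation}\label{unique}
\int_\Omega\sum_{k=1}^n\big(\mu_k+\mu_k^{-1}-2\big)\,dx
+\int_{\p\Omega}\psi\,(U^{\nu\nu}-V^{\nu\nu})\zeta_\nu\,dS\leq0.
\end{equation}
Now $U^{\nu\nu}$ and $V^{\nu\nu}$ are the determinants of the positive forms
$D^2u$ and $D^2v$ restricted to the tangent hyperplane of $\p\Omega$. On this
hyperplane $D^2u-D^2v=(\zeta_\nu/\rho_\nu)D^2\rho$, because $\zeta$ and $\rho$
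both vanish on $\p\Omega$. Since $\rho_\nu>0$ and $D^2\rho>0$, the boundary
integrand in \eqref{unique} is nonnegative. Hence every $\mu_k$ equals $1$,
that is, $D^2\zeta=0$ in $\Omega$. As $\zeta=0$ on $\p\Omega$, we obtain $u=v$.
\end{proof}

\end{document}
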